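\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\mb}{\mathbf 1}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\tS}{\tilde S}

\title[From the Nanbu system to the Boltzmann equation]{From the perturbed Nanbu system to the Boltzmann equation with moderately soft potentials by weak--strong stability}
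\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Salem's theorem that a perturbed Nanbu particle system converges to the 3D spatially homogeneous Boltzmann equation with kinetic exponent $\gamma\in(-2,-1)$ and angular exponent $\nu\in(1,2)$, $\gamma+\nu>0$. No entropy or Fisher information is estimated at the particle level. We show instead that, for every $\gamma\in(-2,0)$, a regular solution is stable among all measure solutions. The proof replaces the squared Wasserstein distance by an equivalent functional whose Kantorovich potentials have Lipschitz gradients. The only a priori bound needed on the particles is then their energy, and the perturbation may be omitted.
\end{abstract}

\maketitle

\section{Introduction}

In a spatially homogeneous dilute gas, the distribution $g_t$ of velocities obeys the Boltzmann equation
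\begin{equation}\label{eq:Bol}
\partial_t g_t(v)=\int_{\R^3\times\Sd}B(v-v_*,\sigma)\big(g_t(v')g_t(v'_*)-g_t(v)g_t(v_*)\big)\,dv_*\,d\sigma,
\end{equation}
where $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$ and $v'_*=v+v_*-v'$. Let $\theta$ be the angle between $v-v_*$ and $\sigma$. We assume throughout that, for some $\gamma\in(-2,0)$, $\nu\in(0,2)$ and $0<b_1\le b_2$,
\begin{equation}\tag{H}\label{H}
B(v-v_*,\sigma)\sin\theta=|v-v_*|^\gamma\beta(\theta),\qquad b_1\theta^{-1-\nu}\le\beta(\theta)\le b_2\theta^{-1-\nu}\quad\text{on }(0,\pi].
\end{equation}
These are moderately soft potentials without angular cutoff.

Following Kac \cite{Kac}, one would like to obtain \eqref{eq:Bol} as the limit of a system of $N$ randomly colliding particles. This property is called propagation of chaos \cite{Szn}. When $\gamma<-1$, the mean force that one particle exerts on another blows up as their velocities get close. Salem \cite{Sal} proved propagation of chaos in this regime, for $\gamma+\nu>0$ and a perturbation of Nanbu's system, by showing that the law of the $N$ particles stays regular. We prove his theorem again, using only the regularity of the limit $g$.

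Section \ref{sec:2} presents the particle system, the earlier work, the results and the idea of the proof. Section \ref{sec:3} proves the stability estimate, Theorem \ref{thm:stab}. Section \ref{sec:4} deduces the convergence, Theorem \ref{thm:main}. Appendix \ref{app:A} contains elementary estimates on collisions, and Appendix \ref{app:B} checks the properties of $g$ and of the perturbation.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item Measures. $\PP_k$ is the set of probability measures on $\R^3$ with a finite moment of order $k$, and a measure is identified with its density when it has one. We write $f(\phi)=\int\phi\,df$, $\lal v\ral=(1+|v|^2)^{1/2}$, $\|f\|_{L^1_k}=f(\lal\cdot\ral^k)$, $H(f)=\int f\ln f$ and
\[
\Lambda(f)=\sup_{v\in\R^3}\int|v-v_*|^\gamma f(dv_*).
\]
The set of couplings of $f$ and $g$ is $\Pi(f,g)$, and $\WW_1,\WW_2$ are the Wasserstein distances.
\item Functions. $[\phi]$ is the Lipschitz constant of $\nabla\phi$, and $C^{1,1}$ is the set of $\phi\in C^1(\R^3)$ with $[\phi]<\infty$. Such functions may grow quadratically. We set
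\[
\tD\phi(v,h)=\phi(v+h)-\phi(v)-h\cdot\nabla\phi(v),\qquad\text{so that}\qquad|\tD\phi(v,h)|\le\tfrac12[\phi]|h|^2 .
\]
We put $K(x)=|x|^\gamma x$ and $K(0)=0$. For $A>0$, $\chi_A$ is a smooth function on $\R_+$ with $\mb_{[0,A]}\le\chi_A\le\mb_{[0,A+(1\wedge A)]}$.
\item Constants. $C$ may change from line to line. In Section \ref{sec:3} and Appendix \ref{app:A} it depends only on the constants in \eqref{H}. It never depends on $N$.
\end{itemize}

\section{Preliminaries and main results}\label{sec:2}

\subsection{Weak solutions and the particle system}

We parametrize collisions as in \cite{FG}. For $x\neq0$, choose measurably $I(x),J(x)$ so that $(x,I(x),J(x))/|x|$ is a direct orthonormal basis. Let $G:[0,\infty)\to(0,\pi]$ be the inverse of $\theta\mapsto\int_\theta^\pi\beta$. Set
\begin{gather*}
a(x,\theta,\varphi)=-\frac{1-\cos\theta}2\,x+\frac{\sin\theta}2\big(\cos\varphi\,I(x)+\sin\varphi\,J(x)\big),\\
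c(x,z,\varphi)=a\big(x,G(z|x|^{-\gamma}),\varphi\big),\qquad c(0,z,\varphi)=0,\qquad\beta_0=\pi\int_0^\pi(1-\cos\theta)\beta(\theta)\,d\theta .
\end{gather*}
Then $v'=v+a(v-v_*,\theta,\varphi)$ and $|a(x,\theta,\varphi)|=|x|\sin(\theta/2)$. The substitution $\theta=G(z|x|^{-\gamma})$ turns $dz$ into $|x|^\gamma\beta(\theta)d\theta$, so that
\begin{equation}\label{eq:c}
\int_0^\infty\Big(\int_0^{2\pi}c(x,z,\varphi)\,d\varphi\Big)dz=-\beta_0K(x),\qquad\int_0^\infty\!\!\int_0^{2\pi}|c(x,z,\varphi)|^2d\varphi\,dz=\beta_0|x|^{2+\gamma}.
\end{equation}
For $\phi\in C^{1,1}$ and $f\in\PP_2$, define
\begin{gather*}
\LL\phi(v,v_*)=\int_0^\infty\!\!\int_0^{2\pi}\tD\phi\big(v,c(v-v_*,z,\varphi)\big)\,d\varphi\,dz,\\
\cA\phi(v,v_*)=\LL\phi(v,v_*)-\frac{\beta_0}2K(v-v_*)\cdot\big(\nabla\phi(v)-\nabla\phi(v_*)\big),\qquad Q(f,\phi)=(f\otimes f)(\cA\phi).
\end{gather*}
This is the usual symmetrized weak form of the collision operator \cite{Vil98}, \cite[Lemma 2.1]{FG}. By \eqref{eq:c},
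\begin{equation}\label{eq:A}
|\LL\phi(v,v_*)|,\ |\cA\phi(v,v_*)|\le\beta_0[\phi]\,|v-v_*|^{2+\gamma}.
\end{equation}
Both functions are continuous on $\R^6$. Off the diagonal, this follows from dominated convergence in the variables $(\theta,\varphi)$, since the frame does not affect the integral and can locally be chosen continuous. On the diagonal it follows from \eqref{eq:A}. As $2+\gamma<2$, the map $f\mapsto Q(f,\phi)$ is weakly continuous on sets with bounded second moments.

\begin{definition}\label{def}
Let $\kappa:[0,T]\to\R_+$ be continuous. A weakly continuous curve $(f_t)_{t\in[0,T]}$ in $\PP_2$ with bounded second moments is a \emph{weak solution with defect $\kappa$} if, for all $\phi\in C_c^\infty(\R^3)$ and $s\le t$,
\begin{equation}\label{eq:weak}
\Big|f_t(\phi)-f_s(\phi)-\int_s^tQ(f_r,\phi)\,dr\Big|\le[\phi]\int_s^t\kappa(r)\,dr .
\end{equation}
It is a \emph{weak solution} of \eqref{eq:Bol} if this holds with $\kappa=0$.
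\end{definition}

We turn to the system of \cite{Sal}. For $R>1$ and $\delta,\eta\in(0,1)$, the strength of the perturbation is
\begin{multline*}
\alpha(f)=(1-\chi_{\eta^2/2})\Big(\sup_{\mathbf e\in\Sd}\iint\chi_R(|v|)\chi_R(|v_*|)\chi_{2\delta}(|(v-v_*)\cdot\mathbf e|)\,f(dv)f(dv_*)\Big)\\
+\chi_{4\eta}\Big(\int\chi_{R-1}(|v|)\,f(dv)\Big).
\end{multline*}
It takes values in $[0,2]$. It is Lipschitz for $\WW_1$, because the integrands are Lipschitz uniformly in $\mathbf e$ and the outer functions are Lipschitz.

Let $\rho_N=\rho_{\e_N}$, $\e_N\to0$, be even mollifiers and put $K_N=K*\rho_N$. We use that $\rho_N$ is an even probability measure and that
\begin{equation}\label{eq:moll}
\int|w|^2\rho_N(dw)\to0,\quad|K_N(x)|\le C(1+|x|^{1+\gamma}),\quad K_N\to K\text{ locally uniformly on }\R^3\setminus\{0\}.
\end{equation}
The middle condition is assumed in \cite{Sal}. The other two hold for both usual meanings of ``mollifier'': supports shrinking to the origin, or dilates of a bounded density with finite moments of all orders. (In the second case $\rho_N\to0$ in $L^2$ away from the origin, and $K\in L^2_{\rm loc}$.)

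For $i=1,\dots,N$, let $B^i$ be a Brownian motion in $\R^3$, and let $\mathcal M^i$ be a Poisson measure with intensity $ds\,dz\,d\varphi\,\rho_N(dw)\frac1{N-1}\sum_{l\ne i}\delta_l(dj)$, all of them independent. Write $\bar{\mathcal M}^i$ for the compensated measure. The velocities $V^i=V^{N,i}$ solve
\begin{equation}\label{eq:sys}
\begin{aligned}
V^i_t=V^i_0&+\int_0^t\!\!\int c\big(V^i_{s-}-V^j_{s-}-w,z,\varphi\big)\,\bar{\mathcal M}^i(ds,dz,d\varphi,dw,dj)\\
&-\frac{\beta_0}{N-1}\sum_{j\ne i}\int_0^tK_N(V^i_s-V^j_s)\,ds+\sqrt2\int_0^t\alpha^{N,i}_s\,dB^i_s,
\end{aligned}
\end{equation}
where
\[
\alpha^{N,i}_t=\alpha(\mu^{N,i}_t*\rho_N),\qquad\mu^{N,i}_t=\frac1{N-1}\sum_{j\ne i}\delta_{V^j_t},\qquad\mu^N_t=\frac1N\sum_{j=1}^N\delta_{V^j_t}.
\]
Without the last term, and with $\rho_N=\delta_0$, this is Nanbu's system.

\subsection{Main results}

For hard spheres, Maxwell molecules and hard potentials we refer to \cite{SznBol,MM,FM16}. For soft potentials there are two lines of work.

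The first couples solutions, following Tanaka \cite{Tan}. Fournier and Gu\'erin \cite{FG} proved stability in $\WW_2$ between two solutions that are both regular. For $\gamma\in(-1,0)$ it is enough that one of them be regular. This was shown by Fournier and Hauray \cite{FH} for the Landau equation and by Xu \cite{Xu} for the Boltzmann equation, and it leads to rates of convergence. Liu, Xu and Zhang \cite{LXZ} recently obtained a rate for Kac's system in the same range.

The second line follows \cite{FHM} and reaches $\gamma\le-1$. One bounds a Fisher information of the $N$-particle law uniformly in $N$, and transfers the bound to the limit points of the empirical measure so that a uniqueness theorem applies. This is done in \cite{FH} for the Landau equation, and in \cite{Sal} with a weighted fractional Fisher information. Fournier and Mischler \cite{FM25} treat Kac's system for $\gamma\in(-2,0)$ and data of finite Fisher information, using the monotonicity theorem of Imbert, Silvestre and Villani \cite{ISV}. See also \cite{Tab} for the Landau--Coulomb equation.

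We extend the first line to all $\gamma\in(-2,0)$ and obtain the following form of \cite[Theorem 2.1]{Sal}.

\begin{theorem}\label{thm:main}
Assume \eqref{H} with $\gamma+\nu>0$. Let $T>0$, $p\in\big(\frac3{3+\gamma},\frac3{3-\nu}\big)$, and $k\ge2$ with $k\ge\frac{|\gamma|p\nu}{3-p(3-\nu)}$. Let $g_0\in\PP_k$ have finite entropy, and put $M_0=\|g_0\|_{L^1_2}$.
\begin{itemize}
\item[(i)] Equation \eqref{eq:Bol} has a unique weak solution $g$ starting from $g_0$, and it belongs to $L^1(0,T;L^p)\cap L^\infty(0,T;L^1_k)$.
\item[(ii)] Suppose that
\begin{equation}\label{eq:par}
R>2+\sqrt{M_0},\quad\eta<\frac18\Big(1-\frac{M_0}{(R-2)^2}\Big),\quad\delta<\frac{R^{-5}}2\exp\Big(-\frac{8(1+H(g_0)+M_0)}{\eta^2}\Big),
\end{equation}
or, more generally, that $\alpha(g_t)=0$ for all $t\in[0,T]$. For each $N\ge2$, take any solution of \eqref{eq:sys}. Assume that the initial laws are $g_0$-chaotic and that $\sup_N\E|V^{N,1}_0|^2<\infty$. Then, in probability,
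\[
\sup_{t\le T}\WW_1(\mu^N_t,g_t)\to0\qquad\text{and}\qquad\sup_{t\le T}\max_{i\le N}\alpha^{N,i}_t\to0 .
\]
In particular, $(\mu^N_t)_{t\in[0,T]}$ converges in law to $(g_t)_{t\in[0,T]}$, and the Brownian term in \eqref{eq:sys} vanishes in the limit.
\end{itemize}
\end{theorem}

The theorem of \cite{Sal} is the case $\gamma\in(-2,-1)$, $\nu\in(1,2)$. It has the same lower bound on $k$, which then exceeds $2$. It also assumes uniform bounds on the entropy and the $k$-th moment of the initial particle laws, which we do not need. Our proof works for any bounded $\WW_1$-Lipschitz function $\alpha\ge0$ vanishing along $g$, and for $\rho_N=\delta_0$. So it also covers any solution of the unperturbed Nanbu system. Like the statement in \cite{Sal}, ours concerns the flow of empirical measures. We do not study the laws of individual trajectories, which the proofs in \cite{Sal,FM25} go through.

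\begin{remark}
We have corrected three misprints of \cite{Sal}, each time following what its proofs use. The drift in \eqref{eq:sys} has a minus sign, as the generator given there requires. The definition of $\chi_A$ has $1\wedge A$ instead of $1\vee A$. Finally, the condition on $\eta$ is printed there as $\eta<C\big(1-M_0/(4(R-2)^2)\big)$, whereas the proof of \cite[Lemma B.2]{Sal} uses the one in \eqref{eq:par}.

If $R\ge2+\sqrt{2M_0}$, the printed condition with $C=1/16$ implies ours. In general no numerical $C$ will do. Fix $\eta<3C/4$, and let $g_0$ be the mixture, with weights $\eta$ and $1-\eta$, of the standard Gaussian and the uniform law on $\{R<|v|<R+1\}$. For large $R$ the printed conditions on $R$ and $\eta$ hold, and yet $\alpha(g_0)\ge1$. But if $\mu^N$ converges to $g$, Proposition \ref{prop:lim} below gives $\alpha(g_t)^2\Delta g_t=0$, hence $\alpha(g_t)=0$. Part (ii) therefore covers every choice of $R,\delta,\eta$ for which the convergence is true.
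\end{remark}

The main step is a stability estimate in which one solution is an arbitrary curve of measures. We have not found it in the literature for $\gamma\le-1$.

\begin{theorem}\label{thm:stab}
Assume \eqref{H}. Let $f$ be a weak solution with defect $\kappa$, and let $g$ be a weak solution with $\int_0^T\Lambda(g_t)dt<\infty$. Then, for $t\in[0,T]$,
\[
\WW_2^2(f_t,g_t)\le\Big(3\WW_2^2(f_0,g_0)+C\int_0^t\kappa(s)\,ds\Big)\exp\Big(C\int_0^t\Lambda(g_s)\,ds\Big).
\]
\end{theorem}

\subsection{Sketch of the proof}

The function $\cA\phi$ is continuous. So an energy bound is enough to show that the limit points of $\mu^N$ are weak solutions with defect $3\alpha(f_t)^2$, and Theorem \ref{thm:stab} identifies them with $g$.

To see what has to be done for Theorem \ref{thm:stab}, let $(V,W)$ and $(V_*,W_*)$ be independent optimal couplings of $f_t$ and $g_t$. Put $X=V-V_*$ and $Y=W-W_*$. The derivative of $\WW_2^2(f_t,g_t)$ contains the term $(K(X)-K(Y))\cdot(X-Y)$. For $|X|\ll|Y|$ it can be as large as $|X|^{1+\gamma}|Y|$, which is unbounded when $\gamma<-1$. This is why the regularity of $f$ has been needed so far. However, $2(X-Y)$ is the increment between $V_*$ and $V$ of the gradient of a Kantorovich potential. If the potential were $C^{1,1}$, this factor would be $O(|X|)$, and $|X|^{2+\gamma}$ is harmless.

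We therefore regularize both potentials by a sup-convolution. This gives a functional $D$ with $\WW_2^2\le D\le3\WW_2^2$, for which Tanaka's computation goes through. The regularization is that of Lasry and Lions \cite{LL}. It was applied to $\WW_2^2$, in one of the two variables, by Bertucci and Lions \cite{BL} for Hamilton--Jacobi equations and by Gallou\"et, Natale and Todeschi \cite{GNT}. It is closely related to the barycentric transport of Gozlan and Juillet \cite{GJ}, which suggested our approach. The coupling of collisions comes from \cite{Tan,FG}, and the scheme of compactness followed by uniqueness from \cite{SznBol}. What we add is the use of $D$ to remove the singularity.

Besides It\^o calculus, the minimax theorem and the Knott--Smith criterion, we quote one result. It concerns only the limit equation and provides its regular solution, whose existence is also taken as known in \cite{Sal}.

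\begin{theorem}[Villani; Chaker and Silvestre]\label{thm:ext}
Assume \eqref{H}, and let $g_0\in\PP_2$ have finite entropy. Then \eqref{eq:Bol} has a weak solution $g$ starting from $g_0$ which is an H-solution; in particular $H(g_t)\le H(g_0)$ and the entropy dissipation is integrable in time \cite{Vil98}. Such a solution satisfies $\lal\cdot\ral^{\gamma+2\nu/3}g\in L^1(0,T;L^{3/(3-\nu)})$ \cite[Theorem 0.1 and Corollary 0.3]{CS}.
\end{theorem}

\section{Proof of Theorem \ref{thm:stab}}\label{sec:3}

\subsection{A regularized Wasserstein distance}

Let $u:\R^3\to(-\infty,\infty]$ be proper, convex and lower semicontinuous, with Legendre transform $u^*$. Set
\[
\phi_u(v)=\max_{y\in\R^3}\big\{|y|^2-2u(y)-3|y-v|^2\big\}.
\]
The function being maximized is strongly concave. It has a unique maximizer $S_u(v)$, characterized by $3v-2S_u(v)\in\partial u(S_u(v))$. Since $\partial u$ is monotone, $S_u$ is $\frac32$-Lipschitz. Hence $\phi_u\in C^{1,1}$, with
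\begin{equation}\label{eq:grad}
\nabla\phi_u(v)=6(S_u(v)-v),\qquad[\phi_u]\le15 .
\end{equation}
For $f,g\in\PP_2$, we define
\[
D(f,g)=\sup_u\big\{f(\phi_u)+g(\phi_{u^*})\big\}.
\]
Consider the quadratic form
\[
q(v,w,y,\tilde y)=|y-\tilde y|^2-3|y-v|^2-3|\tilde y-w|^2 .
\]
By the Cauchy--Schwarz inequality, $q(v,w,y,\tilde y)\le3|v-w|^2$. Young's inequality $u(y)+u^*(\tilde y)\ge y\cdot\tilde y$ then gives, for all $v,w$,
\begin{equation}\label{eq:young}
\phi_u(v)+\phi_{u^*}(w)\le q\big(v,w,S_u(v),S_{u^*}(w)\big)\le3|v-w|^2 .
\end{equation}

\begin{lemma}\label{lem:D}
For $f,g\in\PP_2$, we have $\WW_2^2(f,g)\le D(f,g)\le3\WW_2^2(f,g)$, and the supremum defining $D(f,g)$ is attained at some $u$. Write $\phi=\phi_u$, $\psi=\phi_{u^*}$, $S=S_u$ and $\tS=S_{u^*}$. There are a coupling $(V,W)$ of $f$ and $g$, and square integrable functions $\xi,\zeta$ of $(V,W)$, such that:
\begin{itemize}
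\item[(i)] $\E[\xi|V]=0$, $\E[\zeta|W]=0$ and $\nabla\phi(V)+\nabla\psi(W)=-\xi-\zeta$;
\item[(ii)] $\E\big[|V-W|^2+|\nabla\phi(V)|^2+|\xi|^2\big]\le CD(f,g)$;
\item[(iii)] almost surely, for all $h,\tilde h\in\R^3$,
\[
\tD\phi(V,h)+\tD\psi(W,\tilde h)\le3|h-\tilde h|^2+\xi\cdot\big(S(V+h)-S(V)\big)+\zeta\cdot\big(\tS(W+\tilde h)-\tS(W)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The bound $D\le3\WW_2^2$ follows from \eqref{eq:young}.

\smallskip
\emph{Step 1: a saddle point.} For $\lambda\in\Pi(f,g)$, $S\in L^2(f;\R^3)$ and $\tS\in L^2(g;\R^3)$, put
\[
L(\lambda;S,\tS)=\int q\big(v,w,S(v),\tS(w)\big)\,\lambda(dv,dw).
\]
This depends on $\lambda$ only through $-2\int S(v)\cdot\tS(w)\,d\lambda$. That term is affine in $\lambda$, and weakly continuous on the compact convex set $\Pi(f,g)$, as one sees by approximating $S$ and $\tS$ in $L^2$ by functions of $C_c$. In $(S,\tS)$, the function $L$ is a continuous polynomial of degree two whose quadratic part is at most $-\|S\|_{L^2(f)}^2-\|\tS\|_{L^2(g)}^2$. It is thus concave, and tends to $-\infty$ at infinity uniformly in $\lambda$.

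By Sion's minimax theorem \cite{Sion}, $\min_\lambda\sup_{S,\tS}L=\sup_{S,\tS}\min_\lambda L$. The last supremum is attained, by concavity, upper semicontinuity and coercivity. So $L$ has a saddle point $(\lambda;S,\tS)$. Call its value $\ell$, and let $(V,W)$ have law $\lambda$. Comparing $(S,\tS)$ with the identity maps, and then with $(S_u,S_{u^*})$ in \eqref{eq:young}, we get
\begin{equation}\label{eq:ell}
\WW_2^2(f,g)\le\E|V-W|^2\le\ell,\qquad D(f,g)\le\ell .
\end{equation}

\emph{Step 2: optimality in $\lambda$.} Every coupling of the laws of $S(V)$ and $\tS(W)$ is the image of an element of $\Pi(f,g)$: disintegrate $f$ along $S$ and $g$ along $\tS$. Since $\lambda$ maximizes $\int S\cdot\tS\,d\lambda$, the pair $(S(V),\tS(W))$ is an optimal coupling of its marginals for the quadratic cost. The Knott--Smith criterion \cite[Theorem 2.12]{VilOT} states that such a coupling is carried by the subdifferential of a proper lower semicontinuous convex function $u$. In other words, $u(S(V))+u^*(\tS(W))=S(V)\cdot\tS(W)$ a.s. Taking $S(V)$ and $\tS(W)$ as competitors in the definitions of $\phi_u$ and $\phi_{u^*}$ yields
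\begin{equation}\label{eq:contact}
\phi_u(V)+\phi_{u^*}(W)\ge q\big(V,W,S(V),\tS(W)\big)\quad\text{a.s.}
\end{equation}
The right-hand side has expectation $\ell$. By \eqref{eq:ell}, it follows that $D(f,g)=\ell\ge\WW_2^2(f,g)$, that $u$ is optimal, and that \eqref{eq:contact} is a.s.\ an equality. By uniqueness of the maximizers, we may take $S=S_u$ and $\tS=S_{u^*}$.

\smallskip
\emph{Step 3: optimality in $(S,\tS)$.} Put $P=2(S(V)-\tS(W))$. By \eqref{eq:grad}, the gradient of $q$ at the point $(V,W,S(V),\tS(W))$ is
\[
\big(\nabla\phi(V),\ \nabla\psi(W),\ \xi,\ \zeta\big),\qquad\text{where}\quad\xi=P-\nabla\phi(V),\quad\zeta=-P-\nabla\psi(W).
\]
The first variations of $L$ in $S$ and in $\tS$ vanish, which gives (i). In particular $\nabla\phi(V)=\E[P|V]$ and $\nabla\psi(W)=-\E[P|W]$, so \eqref{eq:grad} gives
\[
P=2(V-W)+\tfrac13\E[P|V]+\tfrac13\E[P|W].
\]
Thus $\|P\|_{L^2}\le6\|V-W\|_{L^2}$, and (ii) follows from \eqref{eq:ell}.

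Finally, let $d=S(V+h)-S(V)$ and $\tilde d=\tS(W+\tilde h)-\tS(W)$. Apply \eqref{eq:young} at $(V+h,W+\tilde h)$, expand $q$, and use the equality in \eqref{eq:contact}:
\[
\phi(V+h)+\psi(W+\tilde h)\le\phi(V)+\psi(W)+\nabla\phi(V)\cdot h+\nabla\psi(W)\cdot\tilde h+\xi\cdot d+\zeta\cdot\tilde d+q(h,\tilde h,d,\tilde d).
\]
Since $q(h,\tilde h,d,\tilde d)\le3|h-\tilde h|^2$, this is (iii).
\end{proof}

\subsection{The effect of collisions}

\begin{proposition}\label{prop:key}
Let $f,g\in\PP_2$ with $\Lambda(g)<\infty$, and let $\phi,\psi$ be given by Lemma \ref{lem:D}. Then
\[
Q(f,\phi)+Q(g,\psi)\le C\Lambda(g)D(f,g).
\]
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(g)$ and $D=D(f,g)$. Let $(V_*,W_*)$ be an independent copy of $(V,W)$, and set
\[
X=V-V_*,\qquad Y=W-W_*,\qquad U=\nabla\phi(V)-\nabla\phi(V_*).
\]
Since $\Lambda<\infty$, we have $Y\ne0$ a.s. For any function $Z$ of $(V,W)$, with copy $Z_*$, symmetry and independence give $\E[|Z-Z_*|^2|Y|^\gamma]\le4\Lambda\E|Z|^2$. So, by Lemma \ref{lem:D}(ii),
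\begin{equation}\label{eq:sym}
\E\big[(|X-Y|^2+|U|^2)|Y|^\gamma\big]\le C\Lambda D .
\end{equation}

\emph{Step 1: the jumps.} In Lemma \ref{lem:D}(iii), take $h=c(X,z,\varphi)$ and $\tilde h=c(Y,z,\varphi+\varphi_0)$, where $\varphi_0=\varphi_0(X,Y)$ is the angle of Lemma \ref{lem:tan}. Integrate over $\varphi\in[0,2\pi]$ and $z\in[0,n]$. By periodicity, $\varphi_0$ disappears from every term except $|h-\tilde h|^2$, which Lemma \ref{lem:tan} controls. Denoting by $\LL_n$ the operator $\LL$ with $z$ restricted to $[0,n]$, we obtain
\[
\LL_n\phi(V,V_*)+\LL_n\psi(W,W_*)\le C|X-Y|^2|Y|^\gamma+\xi\cdot F_n(V,V_*)+\zeta\cdot\tilde F_n(W,W_*).
\]
Here
\[
F_n(v,v_*)=\int_0^n\!\!\int_0^{2\pi}\big(S(v+c(v-v_*,z,\varphi))-S(v)\big)\,d\varphi\,dz,
\]
and $\tilde F_n$ is defined likewise from $\tS$. Both are bounded by $Cn|v-v_*|$. The last two terms have mean zero, because $\E[\xi|V,V_*]=0$ and $\E[\zeta|W,W_*]=0$. Take expectations and let $n\to\infty$ by dominated convergence. With \eqref{eq:sym},
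\[
\E\big[\LL\phi(V,V_*)+\LL\psi(W,W_*)\big]\le C\Lambda D .
\]

\emph{Step 2: the drift.} The remaining part of $Q(f,\phi)+Q(g,\psi)$ is $-\beta_0/2$ times
\begin{multline*}
\E\big[K(X)\cdot U+K(Y)\cdot(\nabla\psi(W)-\nabla\psi(W_*))\big]\\
=\E\big[(K(X)-K(Y))\cdot U\big]+2\,\E\big[(K*g)(W)\cdot(\nabla\phi(V)+\nabla\psi(W))\big],
\end{multline*}
where we used that $K$ is odd. By \eqref{eq:grad}, $|U|\le15|X|$. Lemma \ref{lem:K}(ii) and \eqref{eq:sym} therefore bound the first term, in absolute value, by $C\Lambda D$.

For the second term, the function $K*g$ is well defined since $|K(x)|\le|x|^\gamma+|x|$, and it is $6\Lambda$-Lipschitz by Lemma \ref{lem:K}(i). By Lemma \ref{lem:D}(i),
\[
\E\big[(K*g)(W)\cdot(\nabla\phi(V)+\nabla\psi(W))\big]=-\E\big[(K*g)(W)\cdot\xi\big]=\E\big[\big((K*g)(V)-(K*g)(W)\big)\cdot\xi\big].
\]
This is at most $6\Lambda\,\E[|V-W||\xi|]\le C\Lambda D$ in absolute value.
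\end{proof}

\subsection{Conclusion}

We first note that \eqref{eq:weak} extends to all $\phi\in C^{1,1}$, with $C\kappa$ in place of $\kappa$. Indeed, mollify $\phi$ at scale $1/n$ and multiply the result by $\chi_1(|v|/n)$. This gives $\phi_n\in C_c^\infty$ with $\phi_n\to\phi$ in $C^1_{\rm loc}$, $|\phi_n|\le C_\phi\lal v\ral^2$ and $\limsup_n[\phi_n]\le C[\phi]$. We pass to the limit by \eqref{eq:A} and dominated convergence.

By \eqref{eq:A} and \eqref{eq:grad}, the functions $t\mapsto f_t(\phi_u)+g_t(\phi_{u^*})$ are then Lipschitz, uniformly in $u$. So is their supremum $D(t)=D(f_t,g_t)$. Fix $t\in(0,T)$ such that $D'(t)$ exists and $\Lambda(g_t)<\infty$. Let $\phi,\psi$ be the potentials of Lemma \ref{lem:D} for $(f_t,g_t)$. For $s<t$ we have $D(s)\ge f_s(\phi)+g_s(\psi)$, with equality at $s=t$. Hence
\[
D(t)-D(s)\le\int_s^t\big(Q(f_r,\phi)+Q(g_r,\psi)+C\kappa(r)\big)\,dr .
\]
The integrand is continuous in $r$. Divide by $t-s$, let $s\uparrow t$, and apply Proposition \ref{prop:key}:
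\[
D'(t)\le C\Lambda(g_t)D(t)+C\kappa(t)\qquad\text{for a.e. }t .
\]
Gronwall's lemma and the bounds $\WW_2^2\le D\le3\WW_2^2$ finish the proof. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:4}

Let $g$ be the solution of Theorem \ref{thm:ext}. Lemma \ref{lem:g} shows that it has the integrability stated in (i), that $\int_0^T\Lambda(g_t)dt<\infty$, and that \eqref{eq:par} implies $\alpha(g_t)=0$. By Theorem \ref{thm:stab}, it is the only weak solution starting from $g_0$. This proves (i). We now prove (ii), with constants that may depend on all the data but not on $N$.

\subsection{Energy and fluctuations}

Let $\phi\in C^2\cap C^{1,1}$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\mu^N_t(\phi)=\mu^N_0(\phi)+\int_0^tb^{N,\phi}_s\,ds+M^{N,\phi}_t,
\end{equation}
where $M^{N,\phi}$ is a local martingale. Since $K_N$ is odd, we may symmetrize the drift in $i$ and $j$, and write
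\begin{gather*}
b^{N,\phi}_s=\frac1{N(N-1)}\sum_{i\ne j}\cA_N\phi(V^i_s,V^j_s)+\frac1N\sum_i(\alpha^{N,i}_s)^2\Delta\phi(V^i_s),\\
\cA_N\phi(v,v_*)=\int\LL\phi(v,v_*+w)\rho_N(dw)-\frac{\beta_0}2K_N(v-v_*)\cdot\big(\nabla\phi(v)-\nabla\phi(v_*)\big).
\end{gather*}
By \eqref{eq:A} and \eqref{eq:moll}, with $m=\max(1,2+\gamma)<2$,
\begin{equation}\label{eq:AN}
|\cA_N\phi(v,v_*)|\le C[\phi](1+|v-v_*|)^m,\qquad\cA_N\phi\to\cA\phi\ \text{ locally uniformly on }\R^6 .
\end{equation}
For the convergence of the first term, use the continuity and growth of $\LL\phi$. For the second, note that $|x||K_N(x)-K(x)|\to0$ locally uniformly on $\R^3$, since this quantity is at most $C(|x|+|x|^{2+\gamma})$ near the origin. Setting $\EE^N_t=\mu^N_t(\lal\cdot\ral^2)$, we deduce from \eqref{eq:AN} that
\begin{equation}\label{eq:b}
|b^{N,\phi}_s|\le C[\phi]\,\EE^N_s .
\end{equation}

\begin{lemma}\label{lem:en}
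For $A>0$ and $\phi\in C_c^\infty$,
\[
\Pb\Big(\sup_{t\le T}\EE^N_t>A\Big)\le\frac CA,\qquad\E\Big[\sup_{t\le T}|M^{N,\phi}_t|^2\Big]\le\frac{C_\phi}N .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ito} and \eqref{eq:b} with $\phi=\lal\cdot\ral^2$, the process $e^{-Ct}\EE^N_t$ is a nonnegative local supermartingale, hence a supermartingale. This gives the first bound, as well as $\sup_{t\le T}\E\,\EE^N_t\le C$. The noises of different particles are independent. So, by \eqref{eq:c}, the predictable bracket of $M^{N,\phi}$ at time $T$ is at most $CN^{-1}\|\nabla\phi\|_\infty^2\int_0^T\EE^N_s\,ds$. Doob's inequality gives the second bound.
\end{proof}

\subsection{Limit points}

Fix a sequence $(\phi_n)$ that is dense in $C_c^\infty(\R^3)$ for the norm of $C^2_b$, and realize all the systems on one probability space. The next statement is deterministic.

\begin{proposition}\label{prop:lim}
Fix an outcome for which \eqref{eq:ito} holds for all $N$ and all $\phi_n$. Suppose that, along some sequence of values of $N$,
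\[
\sup_{t\le T}\EE^N_t\le A,\qquad\mu^N_0\to g_0\text{ weakly},\qquad\sup_{t\le T}|M^{N,\phi_n}_t|\to0\text{ for all }n .
\]
Then there is a $\WW_1$-continuous curve $f$ with $\|f_t\|_{L^1_2}\le A$ such that, along a subsequence, $\WW_1(\mu^N_t,f_t)\to0$ and $\max_i|\alpha^{N,i}_t-\alpha(f_t)|\to0$ uniformly in $t$. Moreover, for all $\phi\in C_c^\infty$,
\begin{equation}\label{eq:BolP}
f_t(\phi)=g_0(\phi)+\int_0^t\big(Q(f_s,\phi)+\alpha(f_s)^2f_s(\Delta\phi)\big)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:b}, for each $n$ the functions $t\mapsto\mu^N_t(\phi_n)-M^{N,\phi_n}_t$ are Lipschitz uniformly in $N$. Ascoli's theorem and a diagonal extraction make every $\mu^N_t(\phi_n)$ converge, uniformly in $t$, to a continuous limit. The set $\{\mu\in\PP_2:\|\mu\|_{L^1_2}\le A\}$ is compact for $\WW_1$. On it, the map $\mu\mapsto(\mu(\phi_n))_n\in\R^{\mathbb N}$ is continuous and injective, so it has a uniformly continuous inverse. Hence $\mu^N$ converges uniformly to a continuous curve $f$ in this set.

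We have $\mu^N_t=\frac{N-1}N\mu^{N,i}_t+\frac1N\delta_{V^i_t}$ and $\max_j|V^j_t|\le\sqrt{NA}$. Therefore
\[
\WW_1(\mu^{N,i}_t*\rho_N,\mu^N_t)\le\int|w|\rho_N(dw)+2\sqrt{A/N}.
\]
As $\alpha$ is Lipschitz, $\alpha^{N,i}_t\to\alpha(f_t)$ uniformly in $i$ and $t$.

For each $s$, the measures $\frac1{N(N-1)}\sum_{i\ne j}\delta_{(V^i_s,V^j_s)}$ converge weakly to $f_s\otimes f_s$ and have bounded second moments. By \eqref{eq:AN}, $b^{N,\phi_n}_s$ thus converges to the integrand in \eqref{eq:BolP}. Dominated convergence in \eqref{eq:ito} proves \eqref{eq:BolP} for every $\phi_n$. The general case follows by density and \eqref{eq:A}.
\end{proof}

\subsection{Conclusion}

The curve $f$ of Proposition \ref{prop:lim} is a weak solution starting from $g_0$, with defect
\[
\kappa(t)=3\alpha(f_t)^2=3|\alpha(f_t)-\alpha(g_t)|^2\le C\WW_2^2(f_t,g_t).
\]
Theorem \ref{thm:stab} gives $\WW_2^2(f_t,g_t)\le C\int_0^t\WW_2^2(f_s,g_s)\,ds$, and so $f=g$.

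Now let $Z_N=\sup_{t\le T}\big(\WW_1(\mu^N_t,g_t)+\max_i\alpha^{N,i}_t\big)$. Chaoticity implies that $\mu^N_0\to g_0$ weakly in probability \cite[Proposition 2.2]{Szn}. By this and Lemma \ref{lem:en}, any subsequence has a further subsequence along which, almost surely, $\mu^N_0\to g_0$ and $\sup_t|M^{N,\phi_n}_t|\to0$ for all $n$. Along it, Proposition \ref{prop:lim} and the identity $f=g$ show that, for every $A$,
\[
Z_N\,\mb_{\{\sup_t\EE^N_t\le A\}}\to0\quad\text{a.s.}
\]
By Lemma \ref{lem:en}, $\limsup\Pb(Z_N>\e)\le C/A$ for all $\e,A>0$. Hence $Z_N\to0$ in probability, along the whole sequence. Finally, since $\alpha\le2$, Doob's inequality gives
\[
\max_i\E\Big[\sup_{t\le T}\Big|\int_0^t\alpha^{N,i}_s\,dB^i_s\Big|^2\Big]\le12\,T\,\E\big[(Z_N\wedge2)^2\big]\to0 .
\]
This completes the proof. \qed

\appendix

\section{Estimates on the collision parametrization}\label{app:A}

The first lemma is a one-sided form of \cite[Lemma 2.3]{FG}. The rotation in its proof is due to Tanaka \cite{Tan}.

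\begin{lemma}\label{lem:tan}
For $x,y\in\R^3$ with $y\ne0$, there is an angle $\varphi_0$ such that
\[
\int_0^\infty\!\!\int_0^{2\pi}|c(x,z,\varphi)-c(y,z,\varphi+\varphi_0)|^2d\varphi\,dz\le C|x-y|^2|y|^\gamma .
\]
\end{lemma}

\begin{proof}
The case $x=0$ is \eqref{eq:c}. If $|x|>|y|$, then $|x|^\gamma\le|y|^\gamma$ and we may exchange $x$ and $y$. So assume that $r=|x|/|y|\in(0,1]$.

Let $\Sigma$ be $1/r$ times the rotation about an axis orthogonal to $x$ and $y$ that sends $x/|x|$ to $y/|y|$. The map $\Sigma-{\rm Id}$ preserves the axis and its orthogonal plane, on which it multiplies lengths by $(|y|-|x|)/|x|$ and $|y-x|/|x|$ respectively. So $\|\Sigma-{\rm Id}\|\le|x-y|/|x|$. Since $\Sigma$ is a direct similarity with $\Sigma x=y$, there is $\varphi_0$ such that $a(y,\theta,\varphi+\varphi_0)=\Sigma a(x,\theta,\varphi)$ for all $\theta,\varphi$. Put $\theta_x=G(z|x|^{-\gamma})$ and $\theta_y=G(z|y|^{-\gamma})$. From $|a(x,\theta,\varphi)|\le|x|\theta/2$ and $|\partial_\theta a(x,\theta,\varphi)|=|x|/2$, we get
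\[
2|c(x,z,\varphi)-c(y,z,\varphi+\varphi_0)|\le|x||\theta_x-\theta_y|+|x-y|\theta_y .
\]
By \eqref{H}, $z\le b_2G(z)^{-\nu}/\nu$, and $G$ is Lipschitz with $|G'|\le G^{1+\nu}/b_1$. Hence $z|G'(z)|\le CG(z)$. As $G$ decreases, this gives $0\le\theta_x-\theta_y\le C\theta_x|\ln r|$. Moreover, $\int_0^\infty\theta_x^2\,dz=|x|^\gamma\int_0^\pi\theta^2\beta(\theta)d\theta$, and likewise for $y$. The integral in the statement is thus at most
\[
C|y|^{2+\gamma}r^{2+\gamma}\ln^2r+C|x-y|^2|y|^\gamma .
\]
Since $\gamma>-2$, we have $r^{2+\gamma}\ln^2r\le C(1-r)^2$ on $(0,1]$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:K}
Let $x,y,U\in\R^3$ with $y\ne0$.
\begin{itemize}
\item[(i)] If $x\ne0$, then $|K(x)-K(y)|\le3|x-y|\max(|x|^\gamma,|y|^\gamma)$.
\item[(ii)] If $|U|\le15|x|$, then $|K(x)-K(y)||U|\le C(|x-y|^2+|U|^2)|y|^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), assume $|x|\le|y|$. Write $K(x)-K(y)=|y|^\gamma(x-y)+(|x|^\gamma-|y|^\gamma)x$, and use $|x|^\gamma-|y|^\gamma\le2|x|^{\gamma-1}|x-y|$.

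Part (ii) follows from (i) if $|x|\ge|y|/2$. If $|x|<|y|/2$, then $|y|\le2|x-y|$, and since $2+\gamma>0$,
\[
|K(x)-K(y)||U|\le15\big(|x|^{2+\gamma}+|x||y|^{1+\gamma}\big)\le30|y|^{2+\gamma}\le120|x-y|^2|y|^\gamma.\qedhere
\]
\end{proof}

\section{The limit solution and the perturbation}\label{app:B}

The arguments of this appendix are standard; compare \cite[Lemmas 2.1 and B.2]{Sal}.

\begin{lemma}\label{lem:g}
Under the assumptions of Theorem \ref{thm:main}, the solution $g$ of Theorem \ref{thm:ext} belongs to $L^\infty(0,T;L^1_k)\cap L^1(0,T;L^p)$ and satisfies $\int_0^T\Lambda(g_t)dt<\infty$. If \eqref{eq:par} holds, then $\alpha(g_t)=0$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
\emph{Moments.} We saw in Section \ref{sec:3} that test functions in $C^{1,1}$ are allowed. Since $\cA|\cdot|^2=0$ by \eqref{eq:c}, we have $\|g_t\|_{L^1_2}=M_0$. Let $m_n(v)=(\lal v\ral^{2-k}+1/n)^{-1}$ and $\Phi_n=\lal v\ral^2m_n$. The function $m_n$ is bounded and radially nondecreasing, with $m_n(2v)\le2^{k-2}m_n(v)$ and $|\nabla^2\Phi_n|\le C_km_n$. The points $v,v_*,v'$ lie in the ball of radius $|v|+|v_*|$ about the origin, so only the Hessian on this ball enters \eqref{eq:A}. Therefore $|\cA\Phi_n(v,v_*)|\le C_k(\Phi_n(v)+\Phi_n(v_*))$. Gronwall's lemma and monotone convergence give $\|g_t\|_{L^1_k}\le e^{2C_kt}\|g_0\|_{L^1_k}$.

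\smallskip
\emph{Integrability.} Let $\vartheta=\frac{3(p-1)}{p\nu}\in(0,1)$, so that $\frac1p=\vartheta\frac{3-\nu}3+1-\vartheta$. The assumption on $k$ reads $k\ge|\gamma|/(1-\vartheta)$. By H\"older's inequality,
\[
\|g_t\|_{L^p}\le\|\lal\cdot\ral^\gamma g_t\|_{L^{3/(3-\nu)}}^{\vartheta}\,\|g_t\|_{L^1_k}^{1-\vartheta},
\]
which is integrable in time by Theorem \ref{thm:ext}. Since $p>\frac3{3+\gamma}$, H\"older's inequality also gives $\Lambda(g_t)\le1+C_p\|g_t\|_{L^p}$.

\smallskip
\emph{The perturbation.} By Markov's inequality, $\int\chi_{R-1}(|v|)g_t(dv)\ge1-M_0/(R-1)^2>8\eta$. So the second term of $\alpha(g_t)$ vanishes.

For the first term, we use the entropy inequality $g_t(F)\le H(g_t)+\ln\int e^F$ and the bound $H(g_t)\le H(g_0)$. The choice $F=-|v|^2$ shows that $h_0=1+H(g_0)+M_0$ is positive. Put $\tau=8h_0/\eta^2$. For $v_*\in\R^3$ and $\mathbf e\in\Sd$, let
\[
E=\{v:\ |v|\le R+1,\ |(v-v_*)\cdot\mathbf e|\le4\delta\}.
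\]
Since $R>3$, the volume of $E$ is at most $8\pi\delta(R+1)^2\le2R^5\delta\le e^{-\tau}$. The choice $F=\tau\mb_E-|v|^2$ now gives
\[
\tau g_t(E)\le H(g_0)+M_0-1+\ln(1+\pi^{3/2})\le h_0 .
\]
Thus $g_t(E)\le\eta^2/8$ for all $v_*$ and $\mathbf e$. The supremum in the definition of $\alpha(g_t)$ is then at most $\eta^2/8$, and the first term vanishes too.
\end{proof}

\end{document}
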